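\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\parskip=\medskipamount

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\p}{\partial}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem*{thm}{Theorem}

\begin{document}

\title{Affine Lie algebroids and Poisson germs\\ without compactly supported extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Keywords: Poisson structures, compact support, affine Lie algebroids, modular vector field.

AMS classification: 53D17, 37F75, 58A20

\begin{quote}
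{\bf Abstract.} {\small We answer in the negative the question whether every germ of a Poisson
structure extends to a Poisson structure with compact support. For each $n\geq 4$ we give a
counterexample on $\R^n$ with cubic coefficients. Both the dimension and the degree are optimal.
It is further shown that in each dimension $n\geq4$ there are polynomial germs which occur in no
closed Poisson manifold. In dimension four, the obstruction comes from the flow of a
modular vector field attached to the Poisson structure. In higher dimensions, we prolong a
similar motion to second-order jets, where the Jacobi identity imposes a Riccati equation.}
\end{quote}

\section{Introduction}

A Poisson structure on a manifold $M$ is a smooth bivector field $\Pi$ for which the bracket
$\{f,g\}=\Pi(df,dg)$ satisfies the Jacobi identity. In terms of the Schouten bracket, this reads
$[\Pi,\Pi]=0$. Since Weinstein's paper \cite{Wein83}, a great deal has been learned about the
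local forms which such a structure can take. Much less is known about which of these local forms
are met on compact manifolds. The equation $[\Pi,\Pi]=0$ is non-linear and is in general destroyed
by a cut-off function. One is thus led to the following extension problem.
\begin{quote}
Given a Poisson structure $\Pi$ on $\R^n$, is there a Poisson structure on $\R^n$ with compact
support which agrees with $\Pi$ near the origin?
\end{quote}
The question is recorded in \cite{LLR}, where it is attributed to Mich\'ea. A weaker version only
asks that the germ of $\Pi$ should occur in some closed Poisson manifold of dimension $n$.

For $n\leq3$ the answer is yes, because a cut-off function does no harm in that case. The main
result beyond this is due to Cavalcanti and M\u{a}rcu\c{t} \cite{CM}: a Poisson structure on
$\R^n$ whose coefficients are polynomials of degree at most two can be modified outside a ball so
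as to have compact support. We are not aware of an earlier example of a germ which cannot be
extended.

In the present paper, we show that these two positive results are sharp. The examples are easy to
write down. On $\R^4=\C^2$, we use
\begin{equation}
\Pi_f=f(z,w)\,\p_z\wedge\p_w+\overline{f(z,w)}\,\p_{\bar z}\wedge\p_{\bar w}, \label{holo}
\end{equation}
which is a real Poisson structure for every holomorphic function $f$. For $f=z^3+w^3$, its germ at
the origin has no compactly supported extension to $\R^4$. For $f=z^4+w^4$, it does not even occur
in a closed manifold. For $n\geq5$, we write the points of $\R^n$ as
$(s,x,y)\in\R\times\Hq\times\R^{n-5}$, where $\Hq$ denotes the quaternions, and use
\begin{equation}
\Pi=2s^2\,\p_s\wedge I+s\,J\wedge K. \label{cubic}
\end{equation}
Here $I,J,K$ are the linear vector fields on $\Hq$ with values $x\qi$, $x\qj$, $x\qk$. The germ at
the origin of this cubic structure occurs in no Poisson manifold with compact support.

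Our argument in dimension four can be phrased using the concept of a Lie algebroid on an affine bundle, which Sarlet, Mestdag
and Mart\'{\i}nez \cite{SMM} introduced for the purposes of time-dependent mechanics (see also
\cite{GGU}). In such a structure, there is no preferred zero section, every section acts by
derivations, and the anchor is an affine map. The modular vector fields of a Poisson manifold
\cite{Kos,Wein97} fit into this scheme. Where the linear part of the anchor vanishes, all sections
prescribe the same motion. We can therefore calculate this motion with a section which exists only
near the given germ, and prove it to be complete with a section which exists globally. The two
descriptions turn out to be incompatible.

The way in which they conflict has a well-known model in the theory of local group actions. It is
a failure of univalence in the sense of Palais \cite{Pal}, of the kind which Rebelo \cite{Reb}
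used to restrict the zeros of complete holomorphic vector fields (see \cite{For} for flows in real
time). The point in our case is that a Poisson structure which is merely smooth still propagates
enough rigid geometry along its zero set for such an argument to apply.

In Section~2, we construct the modular affine Lie algebroid. In Section~3, the modular flow
is used to settle the four-dimensional case. In Section~4, we introduce the class of zeros which
appears in (\ref{cubic}). In Section~5, we prove that such zeros are excluded by compact support,
and we state the resulting answer to the extension problem. The final section contains some
comments and open questions. Two algebraic lemmas are proved in the appendix.

\section{The modular affine Lie algebroid}

Manifolds will be smooth, Hausdorff, second countable and without boundary. A Poisson manifold
$(M,\Pi)$ is called {\it compactly supported\/} if $\Pi$ vanishes outside a compact set. This
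includes all closed Poisson manifolds. A Poisson germ {\it occurs in\/} $(M,\Pi)$ if it is the
expression of $\Pi$ in some chart around some point of $M$.

We recall the following concept from \cite{SMM}, for a base manifold of the form $\R\times M$. The
coordinate on $\R$ is denoted by $t$, and sections of the first jet bundle of
$\R\times M\rightarrow\R$ are identified with vector fields $\p_t+X$, where $X$ is tangent to $M$.

\begin{dfn}
Let $E\rightarrow\R\times M$ be an affine bundle, modelled on a vector bundle $V$. An affine Lie
algebroid structure on $E$ consists of:
\begin{enumerate}
\item a skew-symmetric, $\R$-bilinear bracket on the sections $\alpha,\beta,\ldots$ of $V$;
\item for each section $\zeta$ of $E$, a derivation $[\zeta,\cdot\,]$ of this bracket, with
$[\zeta+\alpha,\beta]=[\zeta,\beta]+[\alpha,\beta]$;
\item an affine bundle map $\lambda$ from $E$ to the first jet bundle, with linear part $\rho$,
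such that $[\zeta,f\beta]=f[\zeta,\beta]+\lambda(\zeta)(f)\beta$ for all functions $f$.
\end{enumerate}
\end{dfn}

Let now $(M,\Pi)$ be a Poisson manifold. We put $\rho(\alpha)=\Pi(\alpha,\cdot\,)$ and
$X_h=\rho(dh)$. Recall that $T^*M$ is a Lie algebroid with anchor $\rho$ and bracket
\begin{equation}
[\alpha,\beta]=L_{\rho(\alpha)}\beta-i_{\rho(\beta)}d\alpha. \label{koszul}
\end{equation}
For a positive density $\mu$ on $M$, the modular vector field is defined by
$\nu_\mu(f)=\dv_\mu X_f$. Taking the divergence of $X_{\{f,g\}}=[X_f,X_g]$, one sees that
$\nu_\mu$ is a derivation of the Poisson bracket. Together with the rule for a change of density,
this gives
\begin{equation}
L_{\nu_\mu}\Pi=0,\qquad \nu_{e^{-h}\mu}=\nu_\mu+X_h. \label{modular}
\end{equation}

Let $E_m$ be the set of 1-jets at $m$ of positive densities, modulo constant factors. Each density
$\mu$ defines a section $\zeta_\mu$ of the resulting bundle, and the rule
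$\zeta_{e^{-h}\mu}=\zeta_\mu+dh$ makes it into an affine bundle modelled on $T^*M$. We denote the
pullbacks of these two bundles to $\R\times M$ by $E$ and $V$. Sections of $V$ are time-dependent
1-forms on $M$, and their bracket is given by (\ref{koszul}) at each fixed time.

\begin{prop}
The formulas
\begin{equation}
\lambda(\zeta_\mu+\alpha)=\p_t+\nu_\mu+\rho(\alpha),\qquad
[\zeta_\mu+\alpha,\beta]=\p_t\beta+L_{\nu_\mu}\beta+[\alpha,\beta] \label{affine}
\end{equation}
define an affine Lie algebroid structure on $E$, which does not depend on $\mu$.
\end{prop}

\begin{proof}
The flow of $\nu_\mu$ preserves $\Pi$, hence also the bracket (\ref{koszul}). Each of the three
terms in $[\zeta_\mu+\alpha,\cdot\,]$ is therefore a derivation of this bracket. The other
requirements of Definition~1 can be read from (\ref{affine}). Independence of $\mu$ follows from
(\ref{modular}) and from $[dh,\beta]=L_{X_h}\beta$.
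\end{proof}

In a chart $(x^i)$, we can take the section defined by the Lebesgue density as origin, and use the
$dx^i$ to introduce fibre coordinates $y_i$ on $E$. A curve $t\mapsto(t,x(t),y(t))$ in $E$ is
called {\it $\lambda$-admissible\/} if its image under $\lambda$ is the velocity of its base
curve. In coordinates, this means that
\begin{equation}
\dot x^i=\frac{\p\Pi^{ij}}{\p x^j}+y_j\,\Pi^{ji}. \label{admissible}
\end{equation}
At a zero $m$ of $\Pi$, the fibre coordinates drop out. The vector $\nu(m)=\nu_\mu(m)$ is then the
same for all densities, whether they are defined locally or globally.

\begin{prop} \label{flow}
If $(M,\Pi)$ is compactly supported, there is a one-parameter group $(\Phi_t)_{t\in\R}$ of Poisson
diffeomorphisms whose generator equals $\nu$ on the zero set of $\Pi$. In particular, the base
curve of a $\lambda$-admissible curve over the zero set is part of an orbit of this group.
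\end{prop}

\begin{proof}
Choose a global positive density $\mu$. The vector field $\nu_\mu$ vanishes outside the support of
$\Pi$, so it is complete. Its flow has the stated properties by (\ref{modular}) and
(\ref{affine}).
\end{proof}

There is more intrinsic information available at a zero $m$. For $\alpha=dh(m)$, the vector field
$X_h$ vanishes at $m$ and its linearization $A_\alpha:T_mM\rightarrow T_mM$ depends on $\alpha$
only. We have $\tr A_\alpha=\alpha(\nu(m))$. We shall also make use of the quadratic form
$\alpha\mapsto\tr A_\alpha^2$, which is the Killing form of the isotropy Lie algebra $T^*_mM$.

\section{Admissible curves and the four-dimensional case}

In this section, $\dim M=4$. We look at the following kind of zeros, which are familiar from
generalized complex geometry (see e.g.\ \cite{CG}).

\begin{dfn}
A point $m\in M$ is an elliptic zero if, in some chart around $m$ with values in $\C^2$, the
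Poisson structure has the form (\ref{holo}), with $f$ holomorphic, $f(m)=0$ and $df(m)\neq0$. The
set of elliptic zeros is denoted by $Z$.
\end{dfn}

Nothing is assumed about the transition maps between such charts, other than smoothness. Near
$m$, the set $Z$ coincides with the smooth curve $f=0$. Hence $Z$ is an embedded real surface in
$M$, and it is invariant under all Poisson diffeomorphisms.

\begin{prop} \label{metric}
The surface $Z$ carries a flat Riemannian metric, preserved by all Poisson diffeomorphisms of $M$,
for which $\nu$ is a tangent vector field of unit length. In a chart as in Definition~2, let
\[
\theta=\frac{\p f}{\p w}\,\p_z-\frac{\p f}{\p z}\,\p_w,
\]
and let $u=a+ib$ be a local holomorphic function on the curve $f=0$ with $\theta(u)=1$. Then the
metric is $da^2+db^2$, and $\nu=\p_a$.
\end{prop}

\begin{proof}
The vector field $\theta$ is tangent to the curve and non-zero there, so $u$ exists and is a local
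coordinate. For a real function $h$, the Hamiltonian vector field $X_h$ is the sum of
$f\,(h_z\p_w-h_w\p_z)$ and its conjugate. Its linearization $A_\alpha$ at a point of the curve is
complex linear, has complex rank at most one, and has complex trace
$h_zf_w-h_wf_z=\alpha(\theta)$. As a real endomorphism, it thus has the eigenvalues
$\alpha(\theta),\overline{\alpha(\theta)},0,0$. Since $\theta=\frac12(\p_a-i\p_b)$ along the
curve, we obtain
\[
\tr A_\alpha=\alpha(\p_a),\qquad
2(\tr A_\alpha)^2-2\tr A_\alpha^2=\alpha(\p_a)^2+\alpha(\p_b)^2 .
\]
The first relation says that $\nu=\p_a$. The second expresses the dual of the metric $da^2+db^2$
in terms of $\Pi$ alone.
\end{proof}

Completeness of the admissible motion now forces $Z$ to contain the image of a whole Euclidean
plane, as soon as it contains one complete line orthogonal to $\nu$. We shall use the standard
fact that two local isometries with the same connected domain coincide if they agree on a
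non-empty open set.

\begin{prop} \label{plane}
Let $(M,\Pi)$ be compactly supported. Let $D\subset Z$ be open and connected, and let
$u=a+ib:D\rightarrow\C$ be a local isometry which maps $\nu$ to $\p_a$. Assume that for some
$a_0\in\R$, there is a smooth curve $\ell:\R\rightarrow D$ with $u(\ell(b))=a_0+ib$. Then there
exists a local isometry $\psi:\C\rightarrow Z$ such that
\begin{equation}
\psi(u(m))=m\qquad\mbox{for all } m\in D. \label{inverse}
\end{equation}
In particular, $u$ is injective.
\end{prop}

\begin{proof}
With the group of Proposition~\ref{flow}, we put
\[
\psi(a+ib)=\Phi_{a-a_0}(\ell(b)).
\]
The maps $\Phi_t$ preserve $Z$, its metric and $\nu$. The partial derivatives of $\psi$ are the
images under $\Phi_{a-a_0}$ of the orthonormal vectors $\nu(\ell(b))$ and $\ell'(b)$. So $\psi$ is
a local isometry. Near $\ell(0)$, the function $u$ is a coordinate in which $\Phi_t$, for small
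$t$, is the translation by $t$. Hence (\ref{inverse}) holds near $\ell(0)$. Both $\psi\circ u$ and
the inclusion are local isometries from $D$ to $Z$, so it holds on all of $D$.
\end{proof}

We can now treat the first family of examples. The polynomials $z^d+w^d$ satisfy the hypothesis of
the next statement.

\begin{prop} \label{four}
Let $f(z,w)$ be a homogeneous polynomial of degree $d\geq3$ without repeated factors.
\begin{enumerate}
\item If $d\geq4$, the germ of $\Pi_f$ at the origin occurs in no compactly supported Poisson
manifold.
\item If $d=3$ and this germ occurs in a compactly supported Poisson manifold $M$, then there are
two smooth maps $S^2\rightarrow M$ whose intersection number modulo 2 is non-zero. In particular,
$M$ is neither $\R^4$ nor $S^4$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the germ occurs in a compactly supported $(M,\Pi)$. We identify a small ball around
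the origin of $\C^2$ with a neighbourhood of a point $o\in M$. The zero set of $f$ consists of $d$
distinct complex lines. Let $D$ be the intersection of one of them with the ball, with $o$
removed. It is a connected open subset of $Z$.

After a complex linear change of coordinates, which preserves the form (\ref{holo}), we have
$D=\{z=0,\ 0<|w|<\epsilon\}$ and $f_z(0,w)=c\,w^{d-1}$ with $c\neq0$. Then
$\theta=-c\,w^{d-1}\p_w$ on $D$, and the function
\begin{equation}
u=\frac{1}{c\,(d-2)\,w^{d-2}} \label{developing}
\end{equation}
satisfies $\theta(u)=1$. It is a covering map of degree $d-2$ from $D$ onto the exterior of a disc
in $\C$. A vertical line which misses this disc lifts to $D$, so Proposition~\ref{plane} applies.
The injectivity of $u$ then requires that $d=3$, which proves the first statement.

Let $d=3$ and apply the construction to two of the three lines. We get disjoint punctured discs
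$D_1,D_2$ and local isometries $\psi_1,\psi_2:\C\rightarrow Z$. By (\ref{inverse}) and
(\ref{developing}), for large $|u|$ the point $\psi_j(u)$ lies in $D_j$, where its linear
coordinate is a non-zero constant times $1/u$. So $\psi_j$ extends to a smooth map of the Riemann
sphere into $M$, with $\psi_j(\infty)=o$. It is an immersion at $\infty$, tangent to the $j$-th
line.

We claim that the two extended maps meet only at $(\infty,\infty)$. First, $o\notin Z$, because
the linear part of $\Pi$ vanishes at $o$. Next, suppose that $\psi_1(u_1)=\psi_2(u_2)$ with
$u_1,u_2\in\C$. A local isometry between connected open sets of the plane is the restriction of a
Euclidean isometry. There is thus an isometry $T$ of $\C$ such that $\psi_1=\psi_2\circ T$ near
$u_1$, and hence on all of $\C$. For large $|u|$, this makes $\psi_1(u)$ a point of
$D_1\cap D_2$, which is impossible.

The two spheres therefore have exactly one intersection, and it is transverse because the two
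complex lines are distinct. Their intersection number modulo 2 is non-zero. This number is a
homotopy invariant, and every map from $S^2$ to $\R^4$ or $S^4$ is homotopic to a constant.
\end{proof}

The distinction between the two cases is genuine. The holomorphic bivector field $\p_z\wedge\p_w$
extends to $\C P^2$ with a zero of order three along the line at infinity. So for $d=3$, the germ
does occur in the closed manifold $\C P^2$.

\section{Zeros of quaternionic type}

The intersection argument is tied to dimension four. To obtain cubic examples in all higher
dimensions, we will follow a different intrinsic motion on the zero set, the velocity of which is
determined by $\tr A_\alpha^2$.

From now on, $n\geq5$ and points of $\R^n$ are written as
$(r,x,y)\in\R\times\Hq\times\R^{n-5}$. The vector fields $I,J,K$ of the introduction satisfy
\[
[I,J]=2K,\qquad [J,K]=2I,\qquad [K,I]=2J .
\]
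Our sign convention for the Schouten bracket is that $[X\wedge Y,P]=X\wedge L_YP-Y\wedge L_XP$,
for vector fields $X,Y$ and a vector or bivector field $P$. The bracket with the linear Poisson
structure $\p_r\wedge I$ is then the operator
\begin{equation}
\delta P=\p_r\wedge L_IP-I\wedge\p_rP, \label{delta}
\end{equation}
where $\p_rP$ is obtained by differentiating the coefficients of $P$. It preserves the degree of
homogeneous polynomial coefficients. For a vector field $B$, we have
$\delta B=-L_B(\p_r\wedge I)$.

Since $L_I(J\wedge K)=0$, we find for a function $\varphi(r)$ that
\begin{equation}
\delta(\varphi\,J\wedge K)=-\varphi'\,I\wedge J\wedge K,\qquad
[J\wedge K,J\wedge K]=4\,I\wedge J\wedge K. \label{brackets}
\end{equation}
It follows that
\begin{equation}
\p_r\wedge I+\varphi(r)\,J\wedge K \label{model}
\end{equation}
is a Poisson structure if and only if $\varphi'=2\varphi^2$. This Riccati equation is the
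classical dynamical Yang--Baxter equation for $\mathfrak{su}(2)$, in its rational form \cite{EV}.
Taking $s=\varphi(r)$ as a coordinate turns (\ref{model}) into (\ref{cubic}) on the region $s>0$.
Being polynomial, (\ref{cubic}) is then a Poisson structure on all of $\R^n$.

Let $\cJ$ be the space of polynomial bivector fields of degree at most two, regarded as 2-jets at
the origin. The Lie group $G$ of 3-jets of local diffeomorphisms which fix the origin acts
linearly on $\cJ$, by push-forward.

\begin{dfn}
Let $\kappa>0$. A point $m$ of a Poisson manifold is a zero of quaternionic type $\kappa$ if, in
some chart centred at $m$, the 2-jet of $\Pi$ is
\[
\sigma_\kappa=\p_r\wedge I+\kappa\,J\wedge K .
\]
\end{dfn}

Equivalently, the 2-jet in any chart centred at $m$ belongs to the orbit $G\sigma_\kappa$. For the
structure (\ref{cubic}), each point $(s,0,0)$ with $s>0$ is a zero of quaternionic type $s$.

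We need two algebraic facts, the proofs of which are given in the appendix. The first says that
these jets cannot degenerate as long as their linear part and $\kappa$ stay away from zero. We fix
a norm on $\cJ$ and denote the linear part of $S\in\cJ$ by $S_1$.

\begin{lemma} \label{compact}
For all positive constants $c$ and $C$, the set
\[
\{(S,\kappa)\in\cJ\times\R\mid \kappa\geq c,\ S\in G\sigma_\kappa,\ |S|\leq C,\ |S_1|\geq c\}
\]
is compact.
\end{lemma}

In the second one, $\cQ$ is the space of vector fields with homogeneous quadratic coefficients.

\begin{lemma} \label{cocycle}
If $P$ is a bivector field with homogeneous cubic coefficients and $\delta P=0$, then
$\p_rP\in\delta\cQ$.
\end{lemma}

Let us derive some properties of the tangent space
\[
\cT_\kappa=\{\,j^2(L_B\sigma_\kappa)\mid B(0)=0\,\}
\]
of the orbit at $\sigma_\kappa$. First of all, $\cT_\kappa$ contains $\delta\cQ$. Secondly, for
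each $c>0$ a rescaling of $r$ carries $c\,\sigma_\kappa$ to $\sigma_{c\kappa}$, and hence
$\cT_\kappa$ to $\cT_{c\kappa}$. So $\cT_\kappa$ has constant dimension and depends continuously
on $\kappa$. Thirdly, we have
\begin{equation}
J\wedge K\notin\cT_\kappa. \label{transverse}
\end{equation}
Indeed, $\p_r\wedge I=-L_{r\p_r}\sigma_\kappa$ belongs to $\cT_\kappa$. If $J\wedge K$ did as
well, then so would $\sigma_\kappa$, and a one-parameter subgroup of $G$ would multiply
$\sigma_\kappa$ by arbitrary positive constants. We would get $\sigma_\kappa\in G\sigma_{c\kappa}$
for all $c\geq1$, contrary to Lemma~\ref{compact}.

\section{Prolongation to second-order jets}

We next show that the Riccati equation is imposed on any smooth Poisson structure by its 2-jet at
a single point. The use of the Jacobi identity to control the deviation from a given type of zero
is in the spirit of the stability theorems of \cite{CF,DW}. We do not need vanishing of cohomology
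here, because the deviation has to be controlled along one curve only.

\begin{prop} \label{riccati}
Let $m$ be a zero of quaternionic type $\kappa_0$, and let $\xi\in T_mM$ be the vector $\p_r$ of a
chart as in Definition~3. Then there are a smooth curve $\gamma(t)$ and a smooth function
$\kappa(t)$, defined for small $|t|$, such that $\gamma(t)$ is a zero of quaternionic type
$\kappa(t)$ and
\[
\gamma(0)=m,\qquad\dot\gamma(0)=\xi,\qquad\kappa(0)=\kappa_0,\qquad\dot\kappa=2\kappa^2 .
\]
\end{prop}

\begin{proof}
We work in the given chart. By (\ref{transverse}), we can choose a subspace $\cW$ such that
\begin{equation}
\cJ=\cT_\kappa\oplus\R\,(J\wedge K)\oplus\cW \label{split}
\end{equation}
for $\kappa=\kappa_0$. The same decomposition then holds for $\kappa$ near $\kappa_0$, with
uniformly bounded projections. The map
\[
G\times\R\times\cW\rightarrow\cJ,\qquad
(g,\kappa,\varepsilon)\mapsto g^{-1}(\sigma_\kappa+\varepsilon)
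\]
is a submersion at $(1,\kappa_0,0)$. Let $S(p)\in\cJ$ be the 2-jet at $v=0$ of
$v\mapsto\Pi(p+v)$. Using a local section of the submersion, we find smooth functions $g_p$,
$\kappa(p)$, $\varepsilon(p)$ near $p=0$, with values $1,\kappa_0,0$ there, such that
\[
g_p\,S(p)=\sigma_{\kappa(p)}+\varepsilon(p).
\]
We represent $g_p$ by a polynomial map of degree at most three. Let $\gamma$ be the integral curve
through the origin of the vector field $p\mapsto Dg_p(0)^{-1}\p_r$. We write $\kappa(t)$ and
$\varepsilon(t)$ for the values along $\gamma$, and have to prove that $\varepsilon=0$ and
$\dot\kappa=2\kappa^2$.

Consider the time-dependent chart $\chi_t(q)=g_{\gamma(t)}(q-\gamma(t))$ and put
$P=(\chi_t)_*\Pi$. This is a smooth family of Poisson structures near the origin, with 2-jet
$\sigma_\kappa+\varepsilon$. The vector field $\dot\chi_t\circ\chi_t^{-1}$ has the value $-\p_r$
at the origin, so we can write it as $-\p_r-B$, with $B(0)=0$. Then $\dot P=\p_rP+L_BP$. Let $P_k$
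denote the part of degree $k$ in the Taylor expansion of $P$. Taking 2-jets and using
$\p_r\sigma_\kappa=0$, we obtain
\begin{equation}
\dot\kappa\,J\wedge K+\dot\varepsilon=\p_rP_3+j^2(L_B\sigma_\kappa)+O(|\varepsilon|).
\label{evolution}
\end{equation}
Here and below, the estimates are uniform for small $|t|$.

The part of degree three of the Jacobi identity reads
\[
[P_0,P_4]+[P_1,P_3]+{\textstyle\frac12}[P_2,P_2]=0 .
\]
Up to terms $O(|\varepsilon|)$, we have $P_0=0$, $P_1=\p_r\wedge I$ and $P_2=\kappa\,J\wedge K$.
In view of (\ref{brackets}), it follows that
\[
\delta\big(P_3-2\kappa^2r\,J\wedge K\big)=\delta P_3+2\kappa^2\,I\wedge J\wedge K
=O(|\varepsilon|).
\]
Now $\delta$ is a fixed linear map between finite-dimensional spaces. Hence
$P_3-2\kappa^2r\,J\wedge K$ lies at distance $O(|\varepsilon|)$ from its kernel, and
Lemma~\ref{cocycle} gives
\[
\p_rP_3\in 2\kappa^2J\wedge K+\delta\cQ+O(|\varepsilon|).
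\]
Inserting this in (\ref{evolution}) and recalling that $\delta\cQ\subset\cT_\kappa$, we find
\[
(\dot\kappa-2\kappa^2)\,J\wedge K+\dot\varepsilon\in\cT_\kappa+O(|\varepsilon|).
\]
By (\ref{split}), both $\dot\varepsilon$ and $\dot\kappa-2\kappa^2$ are $O(|\varepsilon|)$. Since
$\varepsilon(0)=0$, Gronwall's inequality shows that $\varepsilon$ vanishes identically, and then
$\dot\kappa=2\kappa^2$.
\end{proof}

Positive solutions of $\dot\kappa=2\kappa^2$ blow up in finite time. The linear part of $\Pi$, on
the other hand, can decay at most exponentially along $\gamma$. The following proof combines these
two observations into a maximum principle.

\begin{prop} \label{five}
A compactly supported Poisson manifold has no zeros of quaternionic type. In particular, the germ
of (\ref{cubic}) at the origin occurs in no such manifold.
\end{prop}

\begin{proof}
Choose a Riemannian metric on $M$, with Levi-Civita connection $\nabla$, and put $N=|\nabla\Pi|$.
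This function is bounded. Where it is non-zero, it is smooth and its differential is bounded by
$\max|\nabla\nabla\Pi|$. At a zero of $\Pi$, it is the norm of the linear part.

At a zero of quaternionic type, we have $N>0$ and
\[
A_\alpha(r,x,y)=\alpha(\xi)\,x\qi-\alpha(x\qi)\,\xi,\qquad \tr A_\alpha^2=-4\,\alpha(\xi)^2 .
\]
It follows that $|\xi|\leq C_nN$, with a constant which depends on the dimension only. There is
thus a constant $L>0$ such that $|\xi(\log N)|\leq L$ at all these zeros.

Suppose that the set of pairs $(m,\kappa)$, with $m$ a zero of quaternionic type $\kappa$, is not
empty. On this set we consider the function
\[
F(m,\kappa)=\log N(m)-\frac{L}{\kappa},
\]
which is bounded above. Let $(m_j,\kappa_j)$ be a sequence along which $F$ tends to its supremum.
Since $F$ is bounded below along the sequence and $N$ is bounded above, both $N(m_j)$ and
$\kappa_j$ are bounded away from zero. The points $m_j$ lie in the support of $\Pi$, so we may
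assume that they converge to a point $m$. In a fixed chart around $m$, the 2-jets of $\Pi$ at the
$m_j$, translated to the origin, converge to the 2-jet at $m$. By Lemma~\ref{compact}, a
subsequence of the $\kappa_j$ converges to some $\kappa>0$, and $m$ is a zero of quaternionic type
$\kappa$. So $F$ attains its maximum at $(m,\kappa)$.

Along the curve of Proposition~\ref{riccati}, however, we have
\[
\frac{d}{dt}\Big|_{t=0}F(\gamma(t),\kappa(t))=\xi(\log N)+2L\geq L>0,
\]
which is a contradiction. The last statement follows because (\ref{cubic}) has zeros of
quaternionic type in every neighbourhood of the origin.
\end{proof}

We can now give the answer to both versions of the extension problem.

\begin{thm}
\begin{enumerate}
\item Every Poisson structure on $\R^n$ with polynomial coefficients of degree at most $d$ agrees
near the origin with a compactly supported Poisson structure on $\R^n$, if and only if $n\leq3$ or
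$d\leq2$.
\item Every germ of a smooth Poisson structure in dimension $n$ occurs in a closed Poisson
manifold, if and only if $n\leq3$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $n\leq3$ and let $h$ be a cut-off function. The bracket $[h\Pi,h\Pi]$ is a multiple of
$X_h\wedge\Pi=\frac12\,i_{dh}(\Pi\wedge\Pi)=0$. So every germ has a compactly supported extension
to $\R^n$, which further extends by zero to $S^n$. The case $d\leq2$ of the first statement is the
theorem of Cavalcanti and M\u{a}rcu\c{t} quoted in the introduction.

For $n=4$, Proposition~\ref{four} provides a cubic counterexample for the first statement and a
quartic one for the second. For $n\geq5$, the cubic structure (\ref{cubic}) is a counterexample
for both, by Proposition~\ref{five}.
\end{proof}

\section{Discussion and outlook}

The two obstructions we have found are of a different nature. In Section~3, compact support was
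used only to ensure that a modular vector field is complete. The germs of
Proposition~\ref{four} with $d\geq4$ therefore occur in no Poisson manifold, compact or not, which
has a complete modular vector field. For $d=3$, the same argument shows that a single germ can
restrict the topology of a closed Poisson manifold. It would be of interest to determine all
closed four-manifolds in which this cubic germ occurs.

The obstruction of Section~5 is not detected by the modular vector field. For the Lebesgue
density, the modular vector field of (\ref{model}) is $-2\varphi(r)I$, which is Hamiltonian.
Moreover, this obstruction depends on a finite jet only: $\sigma_\kappa$ is the 2-jet of a Poisson
structure, but not of a compactly supported one.

It is worth noting that extendability is not determined by the transverse Poisson structure.
Consider the linear Poisson structure on $\R^3\times\Hq$ for which $\{p_1,p_2\}=2p_3$ and
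cyclically, the functions $p_1,p_2,p_3$ act on functions of $x$ as $I,J,K$, and functions of $x$
commute. The Dirac bracket on the slice $p_2=p_3=0$, $p_1<0$, is (\ref{model}) with $n=5$, $r=p_1$
and $\varphi=-1/(2r)$. By the splitting theorem \cite{Wein83}, the product of a symplectic plane
with the germ of (\ref{model}) at one of its zeros is thus a germ of a linear Poisson structure.
This product has a compactly supported extension by \cite{CM}, whereas the five-dimensional factor
has none.

We have not characterized the individual germs which can be extended. A more modest question also
remains: our example in dimension four which occurs in no closed manifold has degree four, and we
do not know whether there is a cubic one.

\section*{Appendix:\ \ Proofs of the lemmas}

We start with Lemma~\ref{compact}. Every element of $G$ is the composition of a linear map with a
map tangent to the identity. The latter changes $\sigma_\kappa$ by $\delta B$, where $B$ is its
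quadratic part. Hence
\begin{equation}
G\sigma_\kappa=\{\,A_*(\sigma_\kappa+\delta B)\mid A\in GL(n,\R),\ B\in\cQ\,\}. \label{orbit}
\end{equation}
Let $(S,\kappa)$ belong to the set in the lemma, with $S=S_1+S_2$ written as in (\ref{orbit}). We
shall show that $\kappa$ is bounded and that $A$ can be chosen in a fixed compact subset of
$GL(n,\R)$. Since $\delta\cQ$ is a closed subspace of $\cJ$, this proves the lemma. The constants
below depend only on $c$, $C$ and the chosen norm on $\cJ$.

{\it Normalization of $A$.} The affine space $\sigma_\kappa+\delta\cQ$ is preserved by dilations
of $x$ and by invertible linear maps of $y$. It is also preserved by the shears
$(r,x,y)\mapsto(r+l(x,y),x,y)$, with $l$ linear. Indeed, such a shear preserves $\p_r\wedge I$,
hence also $\delta\cQ$. It changes $J\wedge K$ by $\p_r\wedge Y$, where
$Y=l(x\qj,0)K-l(x\qk,0)J$ is a quadratic vector field on $\Hq$. The flow of $I$ at time $\pi$ is
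$x\mapsto-x$, which acts as $-1$ on quadratic vector fields on $\Hq$. So $L_I$ is invertible on
these fields, and $\p_r\wedge Y=\delta(L_I^{-1}Y)$.

Put $\|v\|=|Av|$, and extend this Euclidean norm to multivectors. After composing $A$ with maps of
the three kinds just described, we may assume that:
\begin{enumerate}
\item $\p_r$ is orthogonal to $\Hq\times\R^{n-5}$ for $\|\cdot\|$;
\item $\|\cdot\|$ is the standard norm on $\R^{n-5}$;
\item on $\Hq$, we have $\|x\|^2=\sum b_ix_i^2$ in some basis $e_1,\ldots,e_4$ which is
orthonormal for the quaternion norm, with $b_1\leq b_2\leq b_3\leq b_4$ and $b_1b_2b_3b_4=1$.
\end{enumerate}

{\it The basic inequality.} By (\ref{delta}), we have $\p_r\wedge I\wedge\delta B=0$, so that
\[
S_1=A_*(\p_r\wedge I),\qquad S_1\wedge S_2=\kappa\,A_*(\p_r\wedge I\wedge J\wedge K).
\]
We evaluate this at the point $Av$, with $v=(0,x,y)$. The value of $S_2$ there is bounded by a
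constant times $\|v\|^2$. Cancelling the factor $\|\p_r\|$, we obtain
\begin{equation}
\kappa\,\|x\qi\wedge x\qj\wedge x\qk\|\leq C_1\,\|v\|^2\,\|x\qi\|. \label{basic}
\end{equation}

{\it Bounds on $\Hq$.} Take $y=0$ and $|x|=1$. The quaternions $x,x\qi,x\qj,x\qk$ form an
orthonormal basis. So $x\qi\wedge x\qj\wedge x\qk$ is, up to sign, the Hodge dual of $x$, and
\[
\|x\qi\wedge x\qj\wedge x\qk\|^2=\sum_i x_i^2/b_i .
\]
We first choose $x=e_1$ in (\ref{basic}). Next, we choose a unit vector $x$ in the span of $e_1$
and $e_2$ for which $x\qi$ has no $e_4$-component; this is one linear condition on a plane. The
two choices give
\[
\kappa\leq C_1\,b_1^{3/2}b_4^{1/2},\qquad \kappa\leq C_1\,b_2^{3/2}b_3^{1/2}.
\]
Their product is $\kappa^2\leq C_1^2\,b_1b_2$. As $b_1b_2\leq1$, we conclude that
$\kappa\leq C_1$. Furthermore, $b_2^3\leq b_2b_3b_4=1/b_1$, so that $b_1b_2\leq b_1^{2/3}$. It
follows that $b_1\geq(c/C_1)^3$, and then $b_4\leq b_1^{-3}$ is bounded as well. Thus $\|\cdot\|$
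is uniformly equivalent to the quaternion norm on $\Hq$.

{\it The remaining directions.} With this information, (\ref{basic}) gives $\|x\|\leq C_2\|v\|$
for every $v=(0,x,y)$. Then also $|y|\leq\|v\|+\|x\|\leq(1+C_2)\|v\|$. So $\|\cdot\|$ is uniformly
equivalent to the standard norm on $\Hq\times\R^{n-5}$. Finally, the value of $S_1$ at the point
$A(r,x,y)$ has norm $\|\p_r\|\,\|x\qi\|$. Hence $\|\p_r\|$ is uniformly comparable with $|S_1|$,
which is bounded above and away from zero. Together with the orthogonality of $\p_r$, this shows
that $A$ and $A^{-1}$ are bounded, and the proof of Lemma~\ref{compact} is complete.

It remains to prove Lemma~\ref{cocycle}. The flow of $I$ is a linear circle action. On each space
of multivector fields with homogeneous polynomial coefficients, $L_I$ is therefore semisimple. It
commutes with $\delta$ and with $\p_r$. Applying this to the kernel of $\delta$, we can write
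\[
P=P'+L_IP'',\qquad\mbox{with}\quad L_IP'=0,\quad\delta P'=\delta P''=0 .
\]
It follows directly from (\ref{delta}) that $i_{dr}\,\delta+\delta\,i_{dr}=L_I$. Hence
\[
\p_r(L_IP'')=\delta(\p_r\,i_{dr}P'')\in\delta\cQ .
\]

For the invariant part, the equation $\delta P'=0$ reduces to $I\wedge\p_rP'=0$. The non-zero
components of $I$ are, up to sign and order, the four coordinates on $\Hq$. They form a regular
sequence in the polynomial ring. The Koszul complex defined by $I\wedge\cdot$ on polynomial
multivector fields is therefore exact in exterior degrees less than four (this is de Rham's
division lemma \cite{dR}). Consequently, $\p_rP'=I\wedge Y$ for a vector field $Y$, which we can
take to have homogeneous linear coefficients. Averaging over the circle, we can also arrange that
$L_IY=0$. The vector field
\[
B(r,x,y)=-\int_0^rY(r',x,y)\,dr'
\]
then belongs to $\cQ$ and satisfies $L_IB=0$. We conclude that
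$\delta B=-I\wedge\p_rB=I\wedge Y=\p_rP'$, which proves the lemma.

\end{document}
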